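\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\dist}[1]{\langle#1\rangle}

\title{The Generalized Tu--Deng Conjecture for All Large Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tu--Deng inequality, proved in 2026, says that the congruence
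$a+b\equiv t\pmod{2^k-1}$ has at most $2^{k-1}$ solutions whose binary
Hamming weights satisfy $\wt(a)+\wt(b)<k$. Tang, Carlet and Tang conjectured
the same bound for $ua+b\equiv t$, where $u$ is any unit. This was known for
the multipliers $u=\pm2^j$. We prove it for all $u$ and $t$ once $k$ exceeds
an absolute constant. For every $u\ne\pm2^j$ we obtain the stronger bound
\[
  2^{k-1}\Bigl(1-\frac1{50\sqrt k}\Bigr),
\]
in which the order of the saving is optimal. The proof combines a structure
theorem for the multiplier with an inequality between the second and third
moments of the weight difference.
\end{abstract}

\section{Introduction}

Let $\wt(n)$ be the sum of the binary digits of $n\ge0$. For $k\ge2$,
$N=2^k-1$ and residues $u,t$ modulo $N$, put
\[
  S_{u,t,k}=\bigl\{(a,b)\in\{0,\ldots,N-1\}^2:
  ua+b\equiv t\pmod N,\ \wt(a)+\wt(b)<k\bigr\}.
\]
Tu and Deng \cite{TD} conjectured that $|S_{1,t,k}|\le2^{k-1}$. Tang, Carlet
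and Tang \cite{TCT} extended the conjecture to every unit $u$; see also
\cite{FC,JLWZ}. Each multiplier for which it holds gives a family of Boolean
functions of optimal algebraic immunity \cite{JLWZ}. We prove the extended
conjecture for all but finitely many $k$, with a gain over the conjectured
bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for every $k\ge k_0$, every
$u$ coprime to $N=2^k-1$ and every $t$,
\[
  |S_{u,t,k}|\le2^{k-1}.
\]
If moreover $u\not\equiv\pm2^j\pmod N$ for all $j$, then
\begin{equation}\label{eq:main}
  |S_{u,t,k}|\le2^{k-1}\Bigl(1-\frac1{50\sqrt k}\Bigr).
\end{equation}
\end{theorem}

For every $u$ we have $\sum_t|S_{u,t,k}|=\frac12\bigl(4^k-\binom{2k}k\bigr)$.
Hence the saving in \eqref{eq:main} has the right order for each multiplier,
and $1/50$ cannot be replaced by a constant larger than $1/\sqrt\pi$. For
almost all multipliers, $1/\sqrt\pi$ is the true constant.

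\begin{theorem}\label{thm:generic}
Let $k\ge k_0$. For all units $u$ with at most $2^{3k^{2/3}}$ exceptions, and
for every $t$,
\[
  |S_{u,t,k}|=2^{k-1}\Bigl(1-\frac1{\sqrt{\pi k}}+O(k^{-0.59})\Bigr).
\]
\end{theorem}

The constant $k_0$ is effective but very large, and we do not compute it. The
conjecture for $k<k_0$ and $u\ne\pm2^j$ is not settled here.

For $u=1$, Spiegelhofer and Wallner \cite{SW19} obtained the bound for almost
all $t$. After Cheng's solution of Cusick's sum-of-digits problem
\cite{Cheng1}, the full case $u=1$ was proved by Liu, Luo and Xie \cite{LLX},
by Cusick \cite{Cusick}, and by Yuan, Hu, Zhang, Zhang and Wu (see the account
in \cite{Cheng2}). Its equality cases and deficits are studied in
\cite{Cheng2}. The case $u=-1$ is due to Flori and Cohen \cite{FC}. Rotating
digits extends these results to $u=\pm2^j$. To our knowledge no other
multiplier had been treated for large $k$. We use the case $u=1$ as an input
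and do not reprove it.

For a fixed odd integer $u$, limit theorems for $(\wt(n),\wt(un))$ were given
by Schmidt \cite{Schmidt} and Schmid \cite{Schmid}. No Gaussian limit holds
uniformly in our setting. For example, if $u=1+N/3$ is a unit, then
$ua\equiv a$ for one third of all $a$. The use of Fourier inversion and low
cumulants to locate the median of a weight difference follows Spiegelhofer and
Wallner \cite{SW23}, who treated $\wt(n+t)-\wt(n)$.

The argument has three steps. Firstly, we write the count as an integral of
the characteristic function of $\wt(ua+t)-\wt(a)$, and show that large
frequencies can be discarded unless $u$ differs from some $\pm2^j$ by an
element of small additive order. Secondly, we show that at small frequencies
the two weights either behave independently or can be replaced by a mixture of
pairs $\wt(qx+t_1),\wt(px+t_2)$, where $p$ and $q$ are short signed sums of
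powers of $2$. Finally, we bound the third moment of such a difference by its
variance, and an Edgeworth expansion gives \eqref{eq:main}. The multipliers
set aside in the first step give mixtures of the cases $u=\pm1$, and there the
exact inequality of \cite{LLX} is needed.

Throughout, $k$ is large. Implied constants and the positive constants $c$ are
absolute unless a subscript says otherwise. A quantity is \emph{negligible} if
it is $O_A(k^{-A})$ for every $A$, uniformly in all other parameters. We fix
\[
  \eta=10^{-3},\qquad L=\lceil(\log k)^2\rceil,\qquad
  s=k^{3\eta},\qquad \theta_0=k^{\eta-1/2}.
\]
Thus $e^{-cL}$ is negligible.

\section{Signed weights}

Identify $G=\Z/N\Z$ with $\{0,\ldots,N-1\}$, and index the digits $x_i$ of
$x\in G$ by $\Z/k\Z$. Doubling rotates the digits, negation complements them
when $x\ne0$, and $x/N$ has the periodic binary expansion
$0.\overline{x_{k-1}\cdots x_0}$. Write $\chi(x)=e^{2\pi\ii x/N}$, and let
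$\dist y$ be the distance from a real number $y$ to $\Z$.

The \emph{signed weight} $\nm x$ is the least number of terms in a
representation $x=\sum\pm2^i$ in $G$. It is invariant under doubling and
negation, and
\[
  \nm{x+y}\le\nm x+\nm y,\qquad \nm{xy}\le\nm x\,\nm y.
\]
The Booth digits \cite{Booth} of $x$ are $\tau_i(x)=x_{i-1}-x_i$. They satisfy
$x=\sum_i\tau_i(x)2^i$ in $G$. Let $\ch(x)$ be the number of nonzero Booth
digits, that is, the number of cyclic digit changes. Put
\[
  T(x)=\frac1k\sum_{j\bmod k}\chi(2^jx),\qquad
  \En(x)=k\bigl(1-\operatorname{Re}T(x)\bigr).
\]
An element of $G$ has \emph{small order} if its additive order is at most
$2^{k^{2/3}}$.

\begin{lemma}\label{lem:weights}
Let $x,y\in G$.
\begin{enumerate}
\item[(a)] The words $\tau(x)$ and $\tau(y)$ differ in at most $3\nm{x-y}$
positions. In particular $\nm x\le\ch(x)\le3\nm x$.
\item[(b)] We have $|\En(x)-\En(y)|\le2\pi\nm{x-y}$ and
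$\nm x\le\En(x)\le2\pi\nm x$.
\item[(c)] If $x\ne0$ has small order, then $\ch(x)\ge k^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $2^i$ replaces a block $1^n0$ in positions $i,\ldots,i+n$ by $0^n1$.
Only $\tau_i,\tau_{i+n},\tau_{i+n+1}$ can change, and the words $0^k$ and
$1^k$ have the same Booth digits. This gives (a).

The same addition changes $\En$ by at most $2\pi\sum_{j<k}2^j/N=2\pi$. If the
two leading digits of $2^jx$ differ, then $\dist{2^jx/N}\ge1/4$, so $j$
contributes at least $1$ to $\En(x)$. This gives (b).

If $x\ne0$ has order $d$, then $\dist{2^jx/N}\ge1/d$ for all $j$. Every run of
equal digits therefore has length at most $\log_2d$, which gives (c).
\end{proof}

\begin{lemma}\label{lem:subgroup}
Fix $c>0$. If $H\le G$ and $|H|\le2^{k^{2/3}}$, then
$\sum_{y\in H\setminus\{0\}}e^{-c\nm y}$ is negligible.
\end{lemma}

\begin{proof}
Let $n=\lceil k^{2/3}\rceil+1$. The group $H$ is invariant under rotation, and
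the points $y/N$ with $y\in H$ are more than $2^{-n}$ apart. So $y\in H$ is
determined by its digits in any given window of $n$ consecutive positions. If
$\ch(y)=b$, some window contains at most $bn/k$ changes. The number of such
$y$ is thus at most $2kn^{bn/k}$, which is $e^{o(b)}$ uniformly for
$b\ge k^{1/3}$. Now sum over $b$, using Lemma~\ref{lem:weights}(a) and (c).
\end{proof}

The next lemma says that an element with many approximate periods is close to
a periodic one. The averaging of translates in its proof is a standard device
of additive combinatorics; compare \cite{Olson}.

\begin{lemma}\label{lem:periods}
Let $w\in G$, $K\ge1$ and $J=\{j\in\Z/k\Z:\nm{(2^j-1)w}\le K\}$. If
$|J|\ge72K$, then there is a divisor $l\le k/|J|$ of $k$ such that
\[
  w=v+z,\qquad \nm v\le12K,\qquad (2^l-1)z=0
\]
for some $v,z\in G$.
\end{lemma}

\begin{proof}
The set $J$ is symmetric and contains $0$. Let $\Gamma=l\Z/k\Z$, with
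$l\mid k$, be the subgroup it generates. We first note that the $n$-fold
sumset satisfies
\begin{equation}\label{eq:sumset}
  |nJ|\ge\min\{|\Gamma|,\ n|J|/3\}.
\end{equation}
Indeed, if $nJ\ne\Gamma$, the Cayley graph of $(\Gamma,J)$ has a vertex at each
distance $0,3,6,\ldots$ below $n$ from the origin. The translates of $J$ by
these vertices are disjoint subsets of $nJ$.

Let $A$ be one of the sets $A^\pm=\{i:\tau_i(w)=\pm1\}$. For each coset $Q$ of
$\Gamma$, let $A_Q$ be the smaller of $Q\cap A$ and $Q\setminus A$. For
$j\in\Gamma$ put $\delta_Q(j)=|(A_Q+j)\setminus A_Q|$. This function is
subadditive, and it does not change if $A_Q$ is replaced by its complement in
$Q$. By Lemma~\ref{lem:weights}(a),
\[
  \sum_Q\delta_Q(j)=|(A+j)\setminus A|\le3K\qquad(j\in J).
\]
Since $\sum_{j\in\Gamma}|(A_Q+j)\cap A_Q|=|A_Q|^2$, the mean of $\delta_Q$ over
any subset of $\Gamma$ of size at least $2|A_Q|$ is at least $|A_Q|/2$.

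For nonempty $A_Q$, apply this to $nJ$ with $n=\lceil6|A_Q|/|J|\rceil$, as
\eqref{eq:sumset} allows. We get
\[
  \tfrac12|A_Q|\le3Kn\le3K+\tfrac14|A_Q|,
\]
so $|A_Q|\le12K\le|J|/2$. We may therefore average over $J$ itself, for all
$Q$ at once, and obtain $\sum_Q|A_Q|\le6K$. Thus $A^\pm$ differs in at most
$6K$ positions from a union $B^\pm$ of cosets of $\Gamma$. Take
$z=\sum_{i\in B^+}2^i-\sum_{i\in B^-}2^i$.
\end{proof}

\section{Carries and Fourier inversion}

From now on $u$ is a unit of $G$. For $a$ uniform in $G$, put
\[
  \Delta_{u,t}(a)=\wt(ua+t)-\wt(a),\qquad
  \varphi_{u,t}(\theta)=\E e^{\ii\theta\Delta_{u,t}}.
\]
Since $\Delta_{2^ju,2^jt}=\Delta_{u,t}$, we may multiply $u$ by a power of $2$
in any statement about all $t$. For an integer-valued random variable $Z$,
define
\[
  \Phi(Z)=\tfrac12-\Prob(Z\ge1).
\]

\begin{lemma}\label{lem:reduction}
For every $t\in G$,
\begin{equation}\label{eq:count}
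  |S_{u,t,k}|=2^{k-1}+\tfrac12-N\Phi(\Delta_{u,-t}).
\end{equation}
If $u=\pm2^j$, then $\Phi(\Delta_{u,t})\ge1/(2N)$ for every $t$.
\end{lemma}

\begin{proof}
Let $b=t-ua$. If $b\ne0$, then $\wt(b)=k-\wt(ua-t)$, so $(a,b)$ is counted
exactly when $\Delta_{u,-t}(a)\ge1$. The one pair with $b=0$ is counted and has
$\Delta_{u,-t}(a)\le0$. This proves \eqref{eq:count}.

For $u=1$ and $t\ne0$, the second assertion is the Tu--Deng inequality
$|S_{1,-t,k}|\le2^{k-1}$ of \cite[Theorem~1.1]{LLX}. For $u=1$ and $t=0$ it is
trivial. For $u=-1$, the case of \cite{FC}, the involution $a\mapsto t-a$
changes the sign of $\Delta_{-1,t}$ and has a fixed point.
\end{proof}

Let $|Z|\le k$, and let $\varphi_Z$ be the characteristic function of $Z$.
Integrating the Dirichlet kernel gives
\[
  \Phi(Z)=\frac1{2\pi}\int_0^\pi
  \frac{\E\sin\bigl((\frac12-Z)\theta\bigr)}{\sin(\theta/2)}\,d\theta,
\]
and the integrand is $O(k)$. Define the real-linear functional
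\[
  \Phi_0(\varphi)=\frac1{2\pi}\int_{k^{-2}}^{\theta_0}
  \Bigl(\operatorname{Re}\varphi(\theta)
  -\cot\frac\theta2\,\operatorname{Im}\varphi(\theta)\Bigr)d\theta.
\]
Then
\begin{equation}\label{eq:inversion}
  \Phi(Z)=\Phi_0(\varphi_Z)
  +O\Bigl(\frac1k+\log k\sup_{[\theta_0,\pi]}|\varphi_Z|\Bigr),
  \qquad
  |\Phi_0(\varphi)|\ll\log k\sup_{[k^{-2},\theta_0]}|\varphi|.
\end{equation}

We need two decay estimates for $u=\pm1$. They use the cyclic carries and
active positions of \cite{LLX}, in the matrix form of \cite{Cusick}. The second
is a cyclic analogue of an estimate in \cite{SW23}.

\begin{lemma}\label{lem:decay}
For $\eps=\pm1$, $t,y\in G$ and $0\le\theta\le\pi$,
\[
  \bigl|\E\,e^{\ii\theta\Delta_{\eps,t}(a)}\chi(ya)\bigr|\ll e^{-c\nm y},
  \qquad
  |\varphi_{\eps,t}(\theta)|\ll e^{-c\theta^2\nm t}.
\]
\end{lemma}

\begin{proof}
Errors $O(2^{-k})$ are harmless. Since $\wt(t-a)=k-\wt(a-t)$ for $a\ne t$, it
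suffices to estimate
\[
  F=\E\,e^{\ii\theta(\eps\wt(a+t)-\wt(a))}\chi(ya).
\]
Define $2\times2$ matrices, indexed by the incoming and outgoing carries, by
\[
  M_i(\rho,\rho')=\frac12
  \sum_{\substack{a_i,b_i\in\{0,1\}\\a_i+t_i+\rho=b_i+2\rho'}}
  e^{\ii\theta(\eps b_i-a_i)}\chi(2^iya_i).
\]
The map $\rho\mapsto\rho'$ is constant if $a_i=t_i$ and is the identity
otherwise. So, apart from $O(1)$ words $a$, there is exactly one cyclic carry
sequence, and its output is the word of $a+t$. Hence
$F=\operatorname{tr}(M_0\cdots M_{k-1})+O(2^{-k})$.

Each $M_i$ has norm at most $1$ in the maximum absolute row sum norm. Consider
a block of at most four consecutive positions. Suppose that, for each incoming
carry, two choices of digits in the block have the same outgoing carry and
have phases at distance at least $\delta$ modulo $2\pi$. Then the product over
the block has norm at most $1-c\delta^2$.

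Call position $i$ active if its incoming carry differs from $t_i$. At an active
position, $b_i=1-a_i$ and the outgoing carry is $a_i$. At an inactive position,
$b_i=a_i$ and the outgoing carry is $t_i$. The first active position of a block
depends only on the incoming carry. Any one later position can be made active
or inactive by choosing the digits before it.

For the first estimate take a block $i,\ldots,i+3$ with
$\dist{2^{i+2}y/N}\ge1/4$. For each incoming carry it contains consecutive
positions $j,j+1$, each of which can be made inactive. Flipping the digit at an
inactive position $n$ changes no carry and shifts the phase by
$(\eps-1)\theta+2\pi2^ny/N$. The shifts for $n=j$ and $n=j+1$ differ by
$2\pi2^jy/N$, and $\dist{2^jy/N}\ge1/16$. So we can take $\delta=\pi/16$. There
are at least $c\ch(y)-O(1)$ disjoint blocks of this kind.

For the second estimate let $y=0$, and take a block $i,i+1,i+2$ with
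$t_i\ne t_{i+1}$. For either incoming carry, $a_i$ can be chosen so that $i+1$
is active. The two choices $(a_{i+1},a_{i+2})=(0,1),(1,0)$ both give outgoing
carry $t_{i+2}$, and their output weights differ by $1$. So we can take
$\delta=\theta$, on at least $c\ch(t)-O(1)$ disjoint blocks.
\end{proof}

\section{The spectral measure of the weight}

Let $k^{-2}\le\theta\le\pi$, and put
\[
  \lambda=\theta\sqrt k,\qquad f(a)=e^{\ii\theta\wt(a)},\qquad
  \hat f(h)=\E f(a)\chi(-ha),\qquad \mu(h)=|\hat f(h)|^2.
\]
Then $\mu$ is a probability measure on $G$, invariant under doubling. Fourier
expansion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:parseval}
  \varphi_{u,t}(\theta)=\sum_h\hat f(h)\overline{\hat f(uh)}\chi(ht),
  \qquad
  \sum_{h\in B}|\hat f(h)\hat f(uh)|\le\sqrt{\mu(B)\mu(uB)}
\end{equation}
for every $B\subseteq G$. Write
\[
  \gamma(x)=\varphi_{1,x}(\theta)=\sum_h\mu(h)\chi(xh).
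\]
Thus $\gamma(2x)=\gamma(x)$ and $\gamma(-x)=\overline{\gamma(x)}$. For
$a\ne N-1$ we have $\Delta_{1,1}(a)=1-\nu(a)$, where $\nu(a)$ is the number of
trailing ones of $a$. Therefore $\gamma(1)$ differs negligibly from
$e^{\ii\theta}/(2-e^{-\ii\theta})$, and
\begin{equation}\label{eq:gamma-one}
  |\gamma(1)|\ge\tfrac13-o(1),\qquad |1-\gamma(1)|\ll\theta^2.
\end{equation}

\begin{lemma}\label{lem:factor}
Let $P_1,P_2\subseteq\Z/k\Z$ be at cyclic distance at least $L$. For $n=1,2$,
let $y_n$ be a sum of at most $k$ terms $\pm2^i$ with $i\in P_n$. Then
$\gamma(y_1+y_2)-\gamma(y_1)\gamma(y_2)$ is negligible.
\end{lemma}

\begin{proof}
Add the terms of $y_n$ to $a$ one at a time. Every intermediate sum is uniform
in $G$. So, with probability $1-O(k2^{-L})$, each term $\pm2^i$ acts as the
addition of $\pm1$ modulo $2^L$ to the block $i,\ldots,i+L-1$. On this event
only digits in $P_n+[0,L)$ change, and $\Delta_{1,y_n}(a)$ equals a fixed
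function $D_n(a)$ of the digits in that set. The two sets are disjoint, and
$a+y_1$ is uniform. Outside an event of negligible probability we therefore
have
\[
  \Delta_{1,y_1+y_2}(a)=D_1(a)+D_2(a+y_1)=D_1(a)+D_2(a).
\]
Finally, $D_1$ and $D_2$ are independent for a uniform word in $\{0,1\}^k$,
whose law is within $2^{-k}$ of that of $a$ in total variation.
\end{proof}

\begin{lemma}\label{lem:concentration}
If $\nm x\le L^3$, then
\[
  \mu\bigl\{h:|T(xh)-\gamma(x)|>(1+\lambda)k^{\eta/2-1}\bigr\}
\]
is negligible. In particular, outside a set of negligible $\mu$-measure,
\begin{equation}\label{eq:typical}
  |T(h)|\ge\tfrac14,\qquad \nm h\le C_0(\lambda^2+k^\eta),
\end{equation}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $h$ have law $\mu$, and put $\xi_j=\chi(2^jxh)-\gamma(x)$. Then $\E\xi_j=0$
and $|\xi_j|\le2$. By Minkowski's inequality and \eqref{eq:gamma-one},
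\[
  \E|\xi_j|^2\le\E|\chi(xh)-1|^2\le\nm x^2\,\E|\chi(h)-1|^2\ll L^6\theta^2.
\]
Let $P$ be the set of positions in a shortest representation of $x$. Fix $m$,
and expand $\E|\sum_j\xi_j|^{2m}$ as a sum over tuples $(j_1,\ldots,j_{2m})$.
Join two entries when the corresponding translates of $P$ are at distance less
than $L$. Each value of $j$ is joined to at most $2L^7$ values.

By Lemma~\ref{lem:factor}, the expectation attached to a tuple factors over the
connected components, up to a negligible error. A component with one entry
contributes $0$, and any other contributes $O_m(L^6\theta^2)$. There are
$O_m(k^nL^{14m})$ tuples with $n$ components. Hence
\[
  \E\Bigl|\sum_j\xi_j\Bigr|^{2m}
  \ll_m1+L^{14m}\sum_{n\le m}(L^6\lambda^2)^n
  \ll_m\bigl((1+\lambda)L^{10}\bigr)^{2m}.
\]
As $m$ is arbitrary, Markov's inequality proves the first assertion. For the
second, take $x=1$ and use \eqref{eq:gamma-one} and $\nm h\le\En(h)$.
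\end{proof}

\begin{lemma}\label{lem:separation}
Suppose that $\nm v\le12L^2$, and that $v$ is neither $0$ nor of the form
$\pm2^j$. Then, for $x=1$ or $x=3$,
\[
  |\gamma(x)|^2-|\gamma(vx)|^2\gg\theta^2.
\]
\end{lemma}

\begin{proof}
Since $\ch(v)\le36L^2$, the word of $v$ has a run of length at least $L$. After
a rotation and possibly a negation, we may assume that $v$ is an odd integer
with $3\le v<2^{k-L}$.

Let $g(n)$ be the asymptotic mean of $e^{\ii\theta(\wt(m+n)-\wt(m))}$ over the
integers $m\ge0$. For $1\le n<2^{k-L}$ we have $\gamma(n)=g(n)+O(2^{-L})$.
Separating even and odd $m$ gives the classical recurrences (see
\cite{Besineau,SW23})
\[
  g(2n)=g(n),\qquad
  2g(2n+1)=e^{\ii\theta}g(n)+e^{-\ii\theta}g(n+1).
\]
By induction $|g(n)|\le|g(1)|$ for $n\ge1$. Applying the recurrences twice,
\begin{align*}
  4g(4n+1)&=(1+2e^{\ii\theta})g(n)+e^{-2\ii\theta}g(n+1),\\
  4g(4n+3)&=e^{2\ii\theta}g(n)+(1+2e^{-\ii\theta})g(n+1).
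\end{align*}
Thus $|g(n)|\le(1-c\theta^2)|g(1)|$ for every odd $n\ge5$, while
$|g(1)|\ge1/3$. If $v\ge5$, take $x=1$. If $v=3$, the differences for $x=1$ and
$x=3$ add up to $|\gamma(1)|^2-|\gamma(9)|^2\gg\theta^2$.
\end{proof}

\section{Large frequencies}

Call $u$ \emph{exceptional} if $u=\pm2^j+z$ for some $j$ and some $z$ of small
order. Multiplying this equation by $2^{-j}u^{-1}$ shows that $u$ is
exceptional exactly when $u^{-1}$ is.

\begin{lemma}\label{lem:expansion}
Let $\theta_0\le\theta\le\pi$. Suppose that $\nm{(2^j-1)w}\le L^2$ for fewer
than $k^{2/5}$ values of $j$. Then
\[
  \mu\{h:wh\text{ satisfies \eqref{eq:typical}}\}\ll k^{-3/5}.
\]
\end{lemma}

\begin{proof}
Denote this measure by $\omega$. Suppose first that no $j$ satisfies
\begin{equation}\label{eq:middle}
  L^2<\nm{(2^j-1)w}<L/\theta^2.
\end{equation}
Then Lemma~\ref{lem:decay} gives
\[
  \frac\omega{16}\le\sum_h\mu(h)|T(wh)|^2
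  =\frac1k\sum_j\gamma\bigl((2^j-1)w\bigr)\ll k^{-3/5}+e^{-cL}.
\]

Now let $j$ satisfy \eqref{eq:middle}, and put
\[
  y=(2^j-1)w,\qquad D=\En(y),\qquad \beta=10^{-3}\theta^2/L.
\]
By Lemma~\ref{lem:weights}(b), $D>L^2$ and $4\pi^2\beta D\le1/4$. Let $Y_n$ be
the random walk on $G$ from $0$ with steps $\pm2^iy$, the sign and $i$ being
uniform. Let $R$ be an independent Poisson variable of mean $\theta^{-2}$. Then
\[
  \E\chi(Y_Rh)=\exp\bigl(-\En(yh)/\lambda^2\bigr)>0.
\]
If $wh$ satisfies \eqref{eq:typical}, then $\En(yh)\le4\pi\nm{wh}\ll\lambda^2$.
Summing against $\mu$ and using Lemma~\ref{lem:decay}, we obtain
\begin{equation}\label{eq:dual}
  \omega\ll\E\gamma(Y_R)\ll\E e^{-\beta\En(Y_R)}.
\end{equation}

Given $Y_n=x$, the increment $I=\En(Y_{n+1})-\En(x)$ satisfies $|I|\le2\pi D$.
The addition formula for the cosine shows that its mean is $D(1-\En(x)/k)$. If
$\En(x)\le k/2$, it follows that
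\[
  \E e^{-\beta I}\le1-\tfrac12\beta D+(2\pi\beta D)^2\le1-\tfrac14\beta D.
\]
If $\En(x)>k/2$, then $e^{-\beta\En(Y_{n+1})}\le2e^{-\beta k/2}$. By induction,
\[
  \E e^{-\beta\En(Y_n)}\le(1-\tfrac14\beta D)^n+2ne^{-\beta k/2}.
\]
So the right side of \eqref{eq:dual} is at most
$e^{-\beta D/(4\theta^2)}+2\theta^{-2}e^{-\beta k/2}$. This is negligible,
because $\beta D/\theta^2\gg L$ and $\beta k\gg k^{2\eta}/L$.
\end{proof}

\begin{proposition}\label{prop:large}
If $u$ is not exceptional, then $|\varphi_{u,t}(\theta)|\ll k^{-3/5}$ for all
$t$ and all $\theta\in[\theta_0,\pi]$.
\end{proposition}

\begin{proof}
We bound $\Omega=\sum_h|\hat f(h)\hat f(uh)|$, which is unchanged when $u$ is
replaced by $u^{-1}$.

Suppose that Lemma~\ref{lem:expansion} applies to both $u$ and $u^{-1}$. Let
$B$ be the set of $h$ for which $h$ and $uh$ both satisfy \eqref{eq:typical}.
Then $\mu(B)$ and $\mu(uB)$ are $O(k^{-3/5})$. By \eqref{eq:parseval}, the set
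$B$ contributes $O(k^{-3/5})$ to $\Omega$, and its complement contributes a
negligible amount.

Otherwise we may assume that $\nm{(2^j-1)u}\le L^2$ for at least $k^{2/5}$
values of $j$. Lemma~\ref{lem:periods} gives $u=v+z$ with $\nm v\le12L^2$ and
$(2^l-1)z=0$, where $l\mid k$ and $l\le k^{3/5}$. Here $z$ has small order. So
$v\ne0$ because $u$ is a unit, and $v\ne\pm2^j$ because $u$ is not exceptional.
Take $x$ from Lemma~\ref{lem:separation}.

Let $P$ be the set of positions used in shortest representations of $x$ and
$vx$. Only $O(L^5)$ values of $j$ bring $P+j$ within distance $L$ of $P$, so
some $j\in l\Z/k\Z$ does not. Put $y=(2^j-1)x$. Then $uy=(2^j-1)vx$, and
$\nm y,\nm{uy}\le L^3$. By Lemma~\ref{lem:factor}, $\gamma(y)$ and $\gamma(uy)$
differ negligibly from $|\gamma(x)|^2$ and $|\gamma(vx)|^2$. Hence
$|\gamma(y)-\gamma(uy)|\gg\theta^2$.

The threshold in Lemma~\ref{lem:concentration} is at most
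$2\theta^2k^{-\eta/2}$, so $T(yuh)$ cannot be within this threshold of both
$\gamma(uy)$ and $\gamma(y)$. For every $h$, therefore, either $h$ lies in the
negligible set attached to $uy$, or $uh$ lies in the negligible set attached to
$y$. By \eqref{eq:parseval}, $\Omega$ is negligible.
\end{proof}

\section{Small frequencies and sparse pairs}

In this section $k^{-2}\le\theta\le\theta_0$. By \eqref{eq:typical},
\begin{equation}\label{eq:sparse-spectrum}
  \mu\{h:\nm h>s\}\text{ is negligible.}
\end{equation}
Call a unit $w$ \emph{structured} if there is an integer $1\le m\le k^{3/5}$
such that $\nm{(2^j-1)mw}\le2s$ for at least $k^{2/5}$ values of $j$. In that
case Lemma~\ref{lem:periods} gives
\begin{equation}\label{eq:structure}
  mw=v+z,\qquad \nm v\le24s,\qquad (2^l-1)z=0,\qquad 1\le l\le k^{3/5}.
\end{equation}

\begin{proposition}\label{prop:unstructured}
If neither $u$ nor $u^{-1}$ is structured, then for every $t$
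\[
  \varphi_{u,t}(\theta)=e^{-k\theta^2/4}+O(k^{3\eta-3/5}).
\]
\end{proposition}

\begin{proof}
The term $h=0$ in \eqref{eq:parseval} is
$\cos^{2k}(\theta/2)+O(2^{-k})=e^{-k\theta^2/4}+O(k^{4\eta-1})$. In view of
\eqref{eq:parseval} and \eqref{eq:sparse-spectrum}, it suffices to show that
\[
  B=\{h\ne0:\nm{wh}\le s\}
\]
has measure $O(k^{3\eta-3/5})$ for $w=u$ and for $w=u^{-1}$.

Put $g(a)=f(a+1)/f(a)-1$. The set $B$ is invariant under doubling, and
$\En\ge1$ on $B$. Hence
\begin{equation}\label{eq:energy}
  \mu(B)\le\sum_{h\in B}\En(h)\mu(h)
  =\frac k2\sum_{h\in B}|\chi(h)-1|^2\mu(h)
  =\frac k2\sum_{h\in B}|\widehat{fg}(h)|^2.
\end{equation}
Up to an error of negligible mean square,
\[
  g(a)=\sum_{0\le n<L}\bigl(e^{\ii\theta(1-n)}-1\bigr)\mathbf 1_{\nu(a)=n}.
\]
The condition $\nu(a)=n$ says that the residue $2^{-n-1}a$ lies in a certain
interval. The $m$th Fourier coefficient of an interval of $G$ is $O(1/|m|)$ for
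$0<|m|<N/2$. Truncating these expansions at $|m|\le k^{3/5}$, we obtain
\[
  g(a)=\gamma(1)-1+\sum_yg_y\chi(ya)+g^*(a),\qquad
  \sum_y|g_y|\ll\theta L^3,\qquad \E|g^*|^2\ll\theta^2L^4k^{-3/5},
\]
where each $y$ has the form $2^im$ with $0<|m|\le k^{3/5}$.

Fix such a $y$. If $h+2^jy$ and $h+2^{j'}y$ both lie in $B$, then
$\nm{(2^{j-j'}-1)mw}\le2s$. Since $w$ is not structured,
\[
  k\mu(B-y)=\sum_j\mu(B-2^jy)
  =\sum_h\mu(h)\,|\{j:h+2^jy\in B\}|\le k^{2/5}.
\]
Multiplying $f$ by $\chi(ya)$ translates $\hat f$ by $y$. So Minkowski's
inequality in \eqref{eq:energy}, together with \eqref{eq:gamma-one}, gives
\[
  \mu(B)\ll k\bigl(\theta^4+\theta^2L^6k^{-3/5}\bigr)\ll k^{3\eta-3/5}.
  \qedhere
\]
\end{proof}

Call $(p,q)\in G^2$ a \emph{sparse pair} if $\nm p,\nm q\le k^{4\eta}$ and every
$y$ with $py=0$ or $qy=0$ has small order. We use two kinds of sparse pairs.
\begin{itemize}
\item A \emph{rational} pair consists of coprime odd integers $p,q$ with $q>0$
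and $|p|,q\le4^L$. Such a pair is automatically sparse.
\item An \emph{incommensurable} pair is a sparse pair with $n'p\ne2^jnq$ in $G$
for all $j$ and all odd integers $n,n'$ with $|n|,|n'|\le4^L$.
\end{itemize}
For $t_1,t_2\in G$ and $x$ uniform in $G$, define
\begin{equation}\label{eq:model}
  Z_{t_1,t_2}=\wt(px+t_2)-\wt(qx+t_1).
\end{equation}

\begin{proposition}\label{prop:model}
Suppose that $u$ is not exceptional, and that $u$ or $u^{-1}$ is structured.
After multiplying $u$ by a power of $2$, there is a pair $(p,q)$, either
incommensurable or rational with $|p|q>1$, such that
\[
  \varphi_{u,t}(\theta)-\frac1N\sum_{a\in G}\E e^{\ii\theta Z_{a,ua+t}}
\]
is negligible for every $t$ and every $\theta\in[k^{-2},\theta_0]$.
\end{proposition}

\begin{proof}
Take \eqref{eq:structure} with $w=u$ or $w=u^{-1}$, and accordingly put
$(p,q)=(v,m)$ or $(p,q)=(m,v)$. Let $d=m(2^l-1)$. Then $d(qu-p)=0$. If $my=0$,
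then $dy=0$. If $vy=0$, then $dwy=(2^l-1)zy=0$, so again $dy=0$. Hence $(p,q)$
is sparse.

If this pair is not incommensurable, write $n'p=2^jnq$ with $n'>0$. Then
\[
  q(n'u-2^jn)=n'(qu-p),
\]
and therefore $d^2(n'u-2^jn)=0$. Let $d'=\gcd(n,n')$. Replace $u$ by $2^{-j}u$,
and replace $(p,q)$ by the rational pair $(n/d',n'/d')$. The new element $qu-p$
is annihilated by $d'd^2\le2^{k^{2/3}}$. In both cases $qu-p$ now has small
order. In the rational case $|p|q>1$, since $u$ is not exceptional.

By orthogonality in $a$ and $x$,
\[
  \frac1N\sum_a\E e^{\ii\theta Z_{a,ua+t}}
  =\sum_{h:\,h(qu-p)=0}\hat f(h)\overline{\hat f(uh)}\chi(ht).
\]
If $h$ is missing from this sum, then $q(uh)-ph$ is nonzero and has small
order. Its signed weight is at least $k^{1/3}/3$ by Lemma~\ref{lem:weights}, so
$\nm h>s$ or $\nm{uh}>s$. By \eqref{eq:parseval} and
\eqref{eq:sparse-spectrum}, the missing terms have negligible sum.
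\end{proof}

\section{The moments of a sparse pair}

Let $r$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$
on $[\frac12,1)$, and let $C(y)=1-4\dist y$. Their Fourier series are
\[
  r(y)\sim\sum_{n\text{ odd}}\frac{2}{\pi\ii n}e^{2\pi\ii ny},\qquad
  C(y)=\sum_{n\text{ odd}}\frac4{\pi^2n^2}e^{2\pi\ii ny}.
\]
We have $C'=-4r$ almost everywhere. For odd $p\ge1$ the series give
\begin{equation}\label{eq:distribution}
\begin{gathered}
  \sum_{i\bmod p}r\Bigl(y+\frac ip\Bigr)=r(py),\qquad
  \sum_{i\bmod p}C\Bigl(y+\frac ip\Bigr)=\frac{C(py)}p,\\
  \int_0^1r(y)r(py+x)\,dy=\frac{C(x)}p.
\end{gathered}
\end{equation}
Define
\[
  I_{p,P}(x)=p\int_0^1r(y)r(Py)r(py+x)\,dy,\qquad
  W_p=\sum_{P=2,4,8,\ldots}I_{p,P}.
\]

\begin{lemma}\label{lem:waves}
Put $b_1=\frac12$, and $b_p=\frac12(3p-5)$ for odd $p\ge3$. The function $W_p$
is continuous and odd, and
\begin{equation}\label{eq:W}
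  |W_p|\le\min\{1,\,2-2|C|\}+b_p.
\end{equation}
Consequently, for odd $p,q\ge1$ with $pq>1$,
\begin{equation}\label{eq:W-pair}
  2|C|+|W_p|+|W_q|\le\tfrac{11}6pq.
\end{equation}
\end{lemma}

\begin{proof}
Checking the eight intervals $[\frac i8,\frac{i+1}8)$ shows that
\[
  r(y)\bigl(r(2y)+r(4y)\bigr)=r(y+\tfrac18)-r(y-\tfrac18).
\]
Hence $I_{p,2}(x)+I_{p,4}(x)=C(x-\frac p8)-C(x+\frac p8)$. This function is
bounded in absolute value by $4\dist{p/4}=1$. It is $8$-Lipschitz and vanishes
on $\frac12\Z$, so it is also bounded by $2-2|C(x)|$.

For the other terms we claim that
\begin{equation}\label{eq:I}
  |I_{p,P}|\le\min\Bigl\{\frac P2,\ \frac{(p+1)^2}{2P}\Bigr\}.
\end{equation}
The jumps of $r(y)r(Py)$ have size $2$ and lie at multiples of $1/(2P)$.
Integration by parts gives
\[
  |I_{p,P}(x)|\le\frac12\sum_{i\bmod2P}\Bigl|C\Bigl(x+\frac{pi}{2P}\Bigr)\Bigr|
  =\frac P2,
\]
because $p$ is odd and $|C(y)|+|C(y+\frac14)|=1$. Similarly, $r(y)r(py+x)$ can
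jump only at $0$, at $\frac12$, and at the $2p$ points $(\frac i2-x)/p$.
Therefore
\[
  |I_{p,P}(x)|\le\frac p{2P}
  \Bigl(2+2\sum_{i\bmod p}\Bigl|C\Bigl(\frac{i-Px}p\Bigr)\Bigr|\Bigr)
  \le\frac p{2P}\Bigl(2+p+\frac1p\Bigr),
\]
where we used $2|C(y)|=1+C(2y)$ and \eqref{eq:distribution}. This proves
\eqref{eq:I}. In particular the series for $W_p$ converges uniformly, and its
terms are continuous and odd.

For $p=1$, the bounds \eqref{eq:I} with $P\ge8$ add up to $\frac12$. For
$p\ge3$, let $P_0$ be the largest power of $2$ not exceeding $p+1$. Use the
first bound for $8\le P\le P_0$ and the second for $P>P_0$. The total is
\[
  P_0-4+\frac{(p+1)^2}{2P_0}\le\frac32(p+1)-4=b_p,
\]
since $\frac12(p+1)<P_0\le p+1$. This proves \eqref{eq:W}.

The left side of \eqref{eq:W-pair} is now at most $3+b_p+b_q$. For $q=1$ and
$p\ge3$ this equals $1+\frac32p\le\frac{11}6p$. For $p,q\ge3$ it equals
$\frac32(p+q)-2\le pq$.
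\end{proof}

Fix a sparse pair and $t_1,t_2\in G$. Let $Z$ be as in \eqref{eq:model}, and put
\[
  \sigma^2=\E Z^2,\qquad \kappa=\E Z^3.
\]
Reading off leading digits gives $Z=\frac12(U-V)$, where $U=\sum_jU_j$,
$V=\sum_jV_j$ and
\[
  U_j=r\bigl(2^j(qx+t_1)/N\bigr),\qquad V_j=r\bigl(2^j(px+t_2)/N\bigr).
\]
Each argument of $r$ here is uniform on at least $N2^{-k^{2/3}}$ equally spaced
points of the circle. In particular $\E Z$ is negligible.

We shall use two observations. First, the Fej\'er mean of $r$ of order
$M=k^{10}$ is bounded by $1$, and its mean distance from $r$ is $O(k^{-9})$,
both on such a set of points and on the whole circle. So, in the expectation of
a product of at most three $U_j,V_j$, we may replace $r$ by this mean at a cost
$O(k^{-9})$. The expectation then becomes a sum over \emph{relations}: vanishing
sums in $G$ with one term $n2^jq$ for each factor $U_j$ and one term $n2^jp$ for
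each factor $V_j$, where the integers $n$ are odd and $|n|\le M$. A relation
contributes at most $\prod2/(\pi|n|)$ in absolute value.

Second, any four positions $j_i\in\Z/k\Z$ have integer representatives in an
interval of length at most $3k/4$. With such representatives, a congruence
$\sum n_i2^{j_i}\equiv0\pmod N$ with $|n_i|\le8^L$ is an equality, because after
division by the lowest power of $2$ its left side is less than $N$ in absolute
value. We call this \emph{lifting}.

\begin{lemma}\label{lem:rational}
Let $(p,q)$ be rational, let $\eps$ be the sign of $p$, and put
$y_j=2^j(qt_2-pt_1)/N$. Then
\[
  \sigma^2=\frac12\sum_j\Bigl(1-\frac{C(y_j)}{pq}\Bigr)+o(1),\qquad
  \kappa=-\frac3{4|p|q}\sum_j\bigl(W_{|p|}(y_j)+\eps W_q(y_j)\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Consider a product of at most three factors. Lift their positions, and let $j$
be the lowest. The relations modulo $N$ are the same as the relations over the
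integers. So, up to $O(k^{-9})$, the expectation equals the integral obtained
by replacing $2^jx/N$ with a uniform variable $y\in[0,1)$. If position $j$
occurs an odd number of times, the substitution $y\mapsto y+\frac12$ shows that
this integral vanishes.

It follows that $\E U^2$ and $\E V^2$ are $k+o(1)$, and that $\E U^3$ and
$\E V^3$ are $o(1)$. In $\E UV$ only the terms $U_jV_j$ remain. In $\E U^2V$
only the terms $U_jU_{j+n}V_j$ with $1\le n\le k/2$ remain, each occurring
twice.

Let $p>0$, $\alpha=2^jt_1/N$ and $\beta=2^jt_2/N$. For bounded $1$-periodic
$F$, averaging over the shifts $y\mapsto y+i/q$ and using
\eqref{eq:distribution} gives
\[
  \int_0^1F(qy+\alpha)r(py+\beta)\,dy=\frac1q\int_0^1F(y)r(py+y_j)\,dy.
\]
Take $F(y)=r(y)$ and $F(y)=r(y)r(2^ny)$. By \eqref{eq:I}, the sum over $n$ can
be extended to infinity with negligible error. Up to $o(1)$, we obtain
\[
  \E UV=\sum_j\frac{C(y_j)}{pq},\qquad
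  \E U^2V=\sum_j\frac{2W_p(y_j)}{pq},\qquad
  \E UV^2=\sum_j\frac{2W_q(-y_j)}{pq},
\]
the last by symmetry. For $p<0$, use $r(-y)=-r(y)$ in the integrals: the same
formulas hold with $|p|,-V,-y_j$ in place of $p,V,y_j$. Now expand $Z^2$ and
$Z^3$.
\end{proof}

\begin{lemma}\label{lem:incommensurable}
If $(p,q)$ is incommensurable, then $\sigma^2=k/2+o(1)$ and $|\kappa|\le0.9k$.
\end{lemma}

\begin{proof}
If $py=0$ or $qy=0$, and $\nm y\ll\log k$, then $y=0$ by
Lemma~\ref{lem:weights}. So we can cancel $q$ from a relation among at most
three distinct $U_i$. After lifting, the lowest term has an odd coefficient,
and no such relation exists. The same holds for the $V_j$. A product $U_iV_j$
has no relation because the pair is incommensurable. Hence
$\sigma^2=k/2+o(1)$, and $\E U^3$ and $\E V^3$ are $o(1)$.

Fix $j$. A relation for $U_iU_{i'}V_j$ with $i\ne i'$ has the form
\[
  (n2^i+n'2^{i'})q+n''2^jp=0.
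\]
The cyclic distance between $i$ and $i'$ exceeds $L$, since otherwise the
bracket is a power of $2$ times an odd integer of size at most $4^L$. Suppose
that $(m2^l+m'2^{l'})q+m''2^jp=0$ is another such relation. Eliminating $p$ and
cancelling $q$ gives
\[
  m''(n2^i+n'2^{i'})=n''(m2^l+m'2^{l'}).
\]
Lift this congruence, and name the positions so that $i<i'$ and $l<l'$.
Comparing $2$-adic valuations gives $i=l$. Next, $m''n\equiv n''m\pmod{2^L}$,
and so $m''n=n''m$ because $2M^2<2^L$. It follows that $i'=l'$ and
$m''n'=n''m'$.

Thus at most one pair $\{i,i'\}$ has a relation with $V_j$, and its relations
are odd multiples of a single integer vector. Their total contribution is at
most
\[
  2\Bigl(\frac2\pi\Bigr)^3\bigl(1+3^{-3}+5^{-3}+\cdots\bigr)<0.55.
\]
Hence $|\E U^2V|\le1.1k+o(1)$, and the same bound holds for $|\E UV^2|$. So
$|\kappa|\le\frac38\cdot2.2k+o(1)\le0.9k$.
\end{proof}

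\begin{corollary}\label{cor:moments}
If $(p,q)$ is incommensurable, or rational with $|p|q>1$, then for all
$t_1,t_2$
\[
  \frac k3-o(1)\le\sigma^2\le\frac{2k}3+o(1),\qquad
  \sigma^2-\frac{|\kappa|}3\ge\frac k{24}-o(1).
\]
\end{corollary}

\begin{proof}
The incommensurable case follows from Lemma~\ref{lem:incommensurable}. In the
rational case $|p|q\ge3$, and Lemma~\ref{lem:rational} gives the bounds on
$\sigma^2$. It also gives
\[
  \sigma^2-\frac{|\kappa|}3\ge\frac1{4|p|q}
  \sum_j\bigl(2|p|q-2|C(y_j)|-|W_{|p|}(y_j)|-|W_q(y_j)|\bigr)-o(1).
\]
Each summand is at least $|p|q/6$ by \eqref{eq:W-pair}.
\end{proof}

\section{The Edgeworth expansion and the final bound}

We use the following theorem of F\'eray, M\'eliot and Nikeghbali
\cite[Chapter~9]{FMN}. Let $Y_1,\ldots,Y_k$ be real random variables with
$|Y_j|\le1$. Suppose there is a graph on the indices, of maximum degree at most
$D-1$, such that any two disjoint subfamilies with no edge between them are
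independent. Then the $n$th cumulant of $\sum_jY_j$ satisfies
\begin{equation}\label{eq:FMN}
  |\kappa_n|\le2^{n-1}n^{n-2}kD^{n-1}.
\end{equation}

\begin{proposition}\label{prop:edgeworth}
Fix $\delta>0$. Let $Z$ be given by \eqref{eq:model} for a sparse pair, and
suppose that $\sigma^2\ge\delta k$ and $|\kappa|\le k/\delta$. Then
\[
  \Phi_0(\varphi_Z)=\frac{\sigma^2+\kappa/3}{\sqrt{8\pi}\,\sigma^3}
  +O_\delta(k^{-4/5}).
\]
\end{proposition}

\begin{proof}
For $b\in G$ we have $\wt(b)=\sum_j\{2^jb/N\}$, where braces denote fractional
parts. Hence
\[
  Z=\sum_j\Bigl(\bigl\{2^j(px+t_2)/N\bigr\}-\bigl\{2^j(qx+t_1)/N\bigr\}\Bigr).
\]
Write $p$ and $q$ as sums of at most $k^{4\eta}$ terms $\pm2^i$. In the $j$th
summand, replace each $2^{i+j}x/N$ modulo $1$ by its first $L$ binary digits,
and call the result $Y_j$. Each argument moves by at most $k2^{-L}$, and it lies
that close to an integer only with negligible probability. We may also take $x$
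uniform in $\{0,1\}^k$. So the characteristic function and first three moments
of $\sum_jY_j$ differ negligibly from those of $Z$.

We have $|Y_j|\le1$, and $Y_j$ depends only on the digits in $P-j$, for a fixed
set $P$ of at most $2k^{4\eta}L$ positions. Thus \eqref{eq:FMN} holds with
$D=k^{9\eta}$. For $0\le\theta\le\theta_0$ the cumulant series converges, and
\[
  |\kappa_3|\theta^3\ll k^{21\eta-1/2},\qquad
  \sum_{n\ge4}\frac{|\kappa_n|\theta^n}{n!}\ll kD^3\theta^4\le k^{31\eta-1}.
\]
Since $\E Z$ is negligible,
\[
  \varphi_Z(\theta)
  =e^{-\sigma^2\theta^2/2}\Bigl(1-\frac{\ii\kappa\theta^3}6\Bigr)+O(k^{-9/10}).
\]
Using \eqref{eq:inversion} and $\theta^3\cot(\theta/2)=2\theta^2+O(\theta^4)$,
we obtain
\[
  \Phi_0(\varphi_Z)=\frac1{2\pi}\int_0^\infty
  e^{-\sigma^2\theta^2/2}\Bigl(1+\frac{\kappa\theta^2}3\Bigr)d\theta
  +O_\delta(k^{-4/5}).
\]
Evaluating the integral gives the result.
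\end{proof}

For an exceptional multiplier, the law of $\Delta_{u,t}$ is essentially a
mixture, and some of its components may have bounded variance. The expansion
says nothing about those components. We control them by
Lemma~\ref{lem:reduction}.

\begin{proposition}\label{prop:exceptional}
If $u$ is exceptional and is not of the form $\pm2^j$, then
$\Phi(\Delta_{u,t})\ge1/(90\sqrt k)$ for every $t$.
\end{proposition}

\begin{proof}
We may assume that $u=\eps+z$, where $\eps=\pm1$ and $z$ has order $d$ with
$3\le d\le2^{k^{2/3}}$. Let $H$ be the subgroup of order $d$, which is generated
by $z$. If $a\equiv n\pmod d$, then $\Delta_{u,t}(a)=\Delta_{\eps,t+nz}(a)$. The
indicator of this residue class is $d^{-1}\sum_{y\in H}\chi(y(a-n))$. Therefore
\[
  \varphi_{u,t}(\theta)=\frac1d\sum_{n\bmod d}\ \sum_{y\in H}\chi(-yn)\,
  \E\,e^{\ii\theta\Delta_{\eps,t+nz}(a)}\chi(ya).
\]
The terms with $y\ne0$ have negligible sum, by Lemmas~\ref{lem:decay} and
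\ref{lem:subgroup}. Fourier inversion now gives
\begin{equation}\label{eq:mixture}
  \Phi(\Delta_{u,t})=\frac1d\sum_{t'\in t+H}\Phi(\Delta_{\eps,t'})+O(1/k).
\end{equation}

Put
\[
  \Psi=\tfrac12(1-C-W_1),\qquad \psi(t')=\frac1k\sum_j\Psi(2^jt'/N).
\]
By Lemma~\ref{lem:waves}, $\Psi$ is continuous, $\Psi(0)=0$ and $\Psi\le2$. We
claim that, uniformly in $t'$,
\begin{equation}\label{eq:component}
  \Phi(\Delta_{\eps,t'})\ge\frac{\psi(t')-1/8}{2\sqrt{8\pi k}}-o(k^{-1/2}).
\end{equation}
If $\psi(t')\le1/8$, this follows from Lemma~\ref{lem:reduction}.

Suppose that $\psi(t')>1/8$. By continuity,
$\Psi(y)\le\frac1{16}+O(1-\cos2\pi y)$, so $\En(t')\gg k$. Hence $\nm{t'}\gg k$,
and $\varphi_{\eps,t'}$ is negligible on $[\theta_0,\pi]$ by
Lemma~\ref{lem:decay}. The sum $\Sigma=\sum_j\dist{2^jt'/N}$ satisfies
$\Sigma\gg\En(t')\gg k$. It also satisfies $\Sigma\le k/3$, because
$2\dist y+\dist{2y}\le1$. Apply Lemma~\ref{lem:rational} with $(p,q)=(\eps,1)$
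and $(t_1,t_2)=(0,t')$. Up to $o(1)$,
\[
  \begin{aligned}
  \sigma^2&=2\Sigma,&\quad \sigma^2+\kappa/3&=k\psi(t')&&\text{if }\eps=1,\\
  \sigma^2&=k-2\Sigma,&\quad \kappa&=0&&\text{if }\eps=-1.
  \end{aligned}
\]
In both cases $k\ll\sigma^2\le k$ and $\kappa=O(k)$. By \eqref{eq:inversion} and
Proposition~\ref{prop:edgeworth}, $\sqrt{8\pi k}\,\Phi(\Delta_{\eps,t'})$ is at
least $\psi(t')-o(1)$ in the first case and at least $1-o(1)$ in the second.
Since $\psi\le2$, this proves \eqref{eq:component}.

By \eqref{eq:distribution}, $\sum_{i\bmod d}W_1(y+i/d)=W_d(dy)/d$. Together with
\eqref{eq:W}, this gives
\[
  \frac1d\sum_{i\bmod d}\Psi\Bigl(y+\frac id\Bigr)
  =\frac12\Bigl(1-\frac{C(dy)+W_d(dy)}{d^2}\Bigr)
  \ge\frac12\Bigl(1-\frac{3d-1}{2d^2}\Bigr)\ge\frac14.
\]
So the mean of $\psi$ on $t+H$ is at least $1/4$. Substitute
\eqref{eq:component} into \eqref{eq:mixture}, and use $16\sqrt{8\pi}<81$.
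\end{proof}

We can now finish the proofs. For $u=\pm2^j$, the bound
$|S_{u,t,k}|\le2^{k-1}$ is Lemma~\ref{lem:reduction}. For every other unit we
show that
\begin{equation}\label{eq:goal}
  \Phi(\Delta_{u,t})\ge\frac1{90\sqrt k}\qquad(t\in G).
\end{equation}
By Proposition~\ref{prop:exceptional}, we may assume that $u$ is not
exceptional. Then Proposition~\ref{prop:large} and \eqref{eq:inversion} give
\[
  \Phi(\Delta_{u,t})=\Phi_0(\varphi_{u,t})+O(k^{-3/5}\log k).
\]

Suppose that $u$ or $u^{-1}$ is structured, and normalize $u$ as in
Proposition~\ref{prop:model}. Up to a negligible error, $\Phi_0(\varphi_{u,t})$
is an average of values $\Phi_0(\varphi_Z)$ with $Z$ as in
Corollary~\ref{cor:moments}. By Proposition~\ref{prop:edgeworth}, each of these
is at least
\[
  \frac{k/24}{\sqrt{8\pi}\,(2k/3)^{3/2}}-o(k^{-1/2})>\frac1{70\sqrt k}.
\]
So \eqref{eq:goal} holds in this case.

If neither $u$ nor $u^{-1}$ is structured, Proposition~\ref{prop:unstructured}
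gives
\begin{equation}\label{eq:generic}
  \Phi(\Delta_{u,t})=\frac1{2\pi}\int_0^\infty e^{-k\theta^2/4}\,d\theta
  +O(k^{-0.59})=\frac1{2\sqrt{\pi k}}+O(k^{-0.59}),
\end{equation}
and \eqref{eq:goal} holds again. From \eqref{eq:count} and \eqref{eq:goal},
\[
  |S_{u,t,k}|\le2^{k-1}+\frac12-\frac N{90\sqrt k}
  \le2^{k-1}\Bigl(1-\frac1{50\sqrt k}\Bigr).
\]
This completes the proof of Theorem~\ref{thm:main}.

Finally, $G$ has at most $d$ elements of order $d$, so there are at most
$2k\cdot4^{k^{2/3}}$ exceptional units. A structured unit $w$ is determined, up
to $m$ possibilities, by the data $m,l,z,v$ in \eqref{eq:structure}. Hence there
are at most $k^32^{k^{3/5}}(2k+1)^{24s}$ structured units. Thus
\eqref{eq:generic} holds for all but at most $2^{3k^{2/3}}$ units, and
\eqref{eq:count} gives Theorem~\ref{thm:generic}.

\end{document}
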